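# A short proof of the Marberg–White q-Chebyshev formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marberg and White proved that a weighted sum over involutions in the affine symmetric group is a $q$-analogue of a Chebyshev polynomial. We give a short elementary proof. Up to an explicit factor, the terms of absolute length $k$ add up to a generating function over $\mathbb N^k$. A single cyclic rotation evaluates this generating function.

## 1. Introduction

### The theorem

Throughout, $t=q^2$, $\mathbb N=\{0,1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. We use the standard notation

$$
(a;q)_m=\prod_{i=0}^{m-1}(1-aq^i),\quad [m]_q=\frac{1-q^m}{1-q},\quad [m]_q!=\frac{(q;q)_m}{(1-q)^m},\quad \binom mk_q=\frac{[m]_q!}{[k]_q!\,[m-k]_q!}.
$$

The affine symmetric group $\tilde S_n$ consists of the bijections $w:\mathbb Z\to\mathbb Z$ with $w(i+n)=w(i)+n$ and $\sum_{i\in[n]}(w(i)-i)=0$; see [1, §8.3]. Its reflections are the elements $(i\ \,j)$, for $i\not\equiv j \pmod n$, that exchange $i+mn$ with $j+mn$ for all $m\in\mathbb Z$. For $n\ge2$ its Coxeter generators are $s_i=(i\ \,i{+}1)$ for $0\le i<n$. The set $S=\{s_1,\dots,s_{n-1}\}$ generates $S_n$, the stabilizer of $[n]$.

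Write $\ell(w)$ for the Coxeter length of $w$. Write $\ell'(w)$ for its absolute length, the least number of reflections with product $w$. Put $P_W(q)=\sum_{w\in W}q^{\ell(w)}$.

The involutions that have minimal length in their cosets $wS_n$ form the set

$$
\Omega=\{w\in\tilde S_n:\ w^2=1,\ \ w(1)<w(2)<\dots<w(n)\}.
$$

For $w\in\Omega$, define

$$
K(w)=S\cap wSw,\qquad F_w(q)=\sum_{x\in\langle K(w)\rangle,\ wxw=x}q^{\ell(x)}.
$$

The Marberg–White series [9, Eq. (1.5)] is

$$
T_{\tilde S_n}(s,q)=\frac{P_{\tilde S_n}(q)\,P_{S_n}(t)}{P_{\tilde S_n}(t)}\ \sum_{w\in\Omega}\Big(s\,\frac{1-q}{1+q}\Big)^{\ell'(w)}\ \frac{q^{\ell(w)}}{F_w(q)}. \tag{1}
$$

In [9] this series first arises as a quotient of two series, which an identity of Lusztig [7] converts into (1). Their proof starts from (1), and so does ours.

**Theorem** (Marberg–White [9, Theorem 1.10]). *For every $n\ge1$,*

$$
T_{\tilde S_n}(s,q)=\sum_{k=0}^{\lfloor n/2\rfloor}s^k\,q^{k^2}\,\frac{[n]_q}{[2n-2k]_q}\binom{n-k}{k}_q\,(-q^{k+1};q)_{n-2k}.
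$$

### Previous work

The only earlier proof that I know is the original one [9, §§2.2–2.5]. It has four stages.

1. It parametrizes $\Omega$, alongside a larger set of twisted involutions.
2. It re-encodes each element by three auxiliary sequences and expresses the summand in terms of them.
3. It sums a multiple geometric series for each composition of $k$.
4. It adds the resulting $2^{k-1}$ rational functions using a two-variable identity. That identity is proved by induction from a $q$-binomial summation, which has its own inductive proof.

Later papers treat related but different series. Marberg [8] counts all involutions of $\tilde S_n$ by length and absolute length. De Man [4] gives recurrences for length generating functions of twisted involutions and reproves Lusztig's identity.

### What is new

The contribution is a simpler proof of the full theorem. The key observation is that, up to a factor depending only on $n$ and $k=\ell'(w)$, the denominator $F_w(q)$ can be absorbed by summing over all rearrangements of a vector in $\mathbb N^k$ attached to $w$. What remains is a sum $H_k$ of monomials, and one rotation gives

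$$
H_k=H_{k-1}+t^{n-k}H_k.
$$

This removes the auxiliary sequences, the sum over compositions and both summation identities.

The parametrization in Lemma 2 is that of [9], with a short direct proof. Lemma 1 is a specialization of an identity of Huang and Jiang [6, Theorem 1.1], which arose in counting lattices. They prove it with a family of $k$ commuting "spiral shifting" operators. Up to reversal of coordinates, our rotation is the first of these operators, and we show that it suffices by itself. No result of [6] or [9] is assumed.

### Classical facts used

**(A) Shi's length formula** [1, §8.3]. For $w\in\tilde S_n$,

$$
\ell(w)=\sum_{1\le i<j\le n}\Big|\Big\lfloor \frac{w(j)-w(i)}{n}\Big\rfloor\Big|.
$$

**(B) MacMahon's formula** [10, Proposition 1.7.1]. Let $\mu\in\mathbb N^k$ have $m_c$ entries equal to $c$, and put $\operatorname{inv}(v)=\#\{(i,j):i<j,\ v_i>v_j\}$. Then

$$
\sum_v t^{\operatorname{inv}(v)}=\frac{[k]_t!}{\prod_c [m_c]_t!},
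$$

where $v$ runs over the distinct rearrangements of $\mu$. In particular, $P_{S_m}(q)=[m]_q!$.

**(C) Bott's formula** [2]. We have

$$
P_{\tilde S_n}(q)=\frac{[n]_q!}{(q;q)_{n-1}}=\frac{1-q^n}{(1-q)^n}.
$$

As in [9], formula (C) serves only to evaluate the prefactor of (1). Section 3 shows that it also follows from Lemma 1.

## 2. The proof

Fix $n\ge1$. For integers $x,y$, put

$$
d(x,y)=\begin{cases}x-y&\text{if }x\ge y,\\ y-x-1&\text{if }x<y.\end{cases}
$$

This depends only on $y-x$, and it satisfies

$$
d(y,x+1)=d(x,y)\ \text{ for all }x,y,\qquad\quad d(y,x)=d(x,y)+1\ \text{ for }x<y. \tag{2}
$$

For an integer vector $v$, let $|v|=\sum_i v_i$ and $D(v)=\sum_{i<j}d(v_i,v_j)$. For $v\in\mathbb N^k$ with $0\le k<n$, let

$$
e(v)=D(v_1,\dots,v_k,\underbrace{0,\dots,0}_{n-k})=D(v)+(n-k)|v|.
$$

**Lemma 1.** *For $0\le k<n$,*

$$
H_k(t):=\sum_{v\in\mathbb N^k}t^{e(v)}=\prod_{i=1}^k\frac1{1-t^{n-i}}.
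$$

*Proof.* The sum is a well-defined power series because $e(v)\ge|v|$. Clearly $H_0=1$, so let $k\ge1$.

Deleting a final zero does not change $e$. Hence the vectors with $v_k=0$ contribute $H_{k-1}$. The rotation

$$
\rho(v_1,\dots,v_k)=(v_2,\dots,v_k,v_1+1)
$$

is a bijection from $\mathbb N^k$ onto the remaining vectors. It preserves $D$ by the first identity in (2), and it raises $|v|$ by one. So it raises $e$ by $n-k$. Therefore $H_k=H_{k-1}+t^{n-k}H_k$. ∎

**Lemma 2.** *The elements $w\in\Omega$ correspond bijectively to the weakly increasing vectors $\mu\in\mathbb N^k$ with $0\le k\le n/2$. If $\mu$ has $m_c$ entries equal to $c$, then*

$$
\ell'(w)=k,\qquad \ell(w)=k^2+2e(\mu),\qquad F_w(q)=[n-2k]_q!\,\prod_{c\ge0}[m_c]_t!.
$$

*Proof.* Writing $w(i)=\sigma(i)+na_i$ for $i\in[n]$ identifies the elements of $\tilde S_n$ with the pairs $(\sigma,a)\in S_n\times\mathbb Z^n$ such that $|a|=0$. Let $B_c=\{i\in[n]:a_i=c\}$.

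Since $w^2(i)=\sigma^2(i)+n(a_i+a_{\sigma(i)})$, we have $w^2=1$ exactly when $\sigma^2=1$ and $\sigma(B_c)=B_{-c}$ for all $c$. Also, $w(1)<\dots<w(n)$ exactly when $a$ is weakly increasing and $\sigma$ is increasing on each $B_c$. So $w\in\Omega$ if and only if

> $a$ is weakly increasing, and $\sigma$ restricts to an increasing bijection $B_c\to B_{-c}$ for every $c$.

(The second condition forces $\sigma^2=1$.) Thus $a$ determines $w\in\Omega$, and $a$ may be any weakly increasing vector with $\#B_c=\#B_{-c}$ for all $c$. These are exactly the vectors

$$
a=(-\mu_k-1,\dots,-\mu_1-1,\ \underbrace{0,\dots,0}_{n-2k},\ \mu_1+1,\dots,\mu_k+1)
$$

with $\mu$ as in the statement. This gives the bijection.

*Absolute length.* The involution $w$ fixes $B_0$ pointwise and is the product of the $k$ reflections $(i\ \,w(i))$ for $1\le i\le k$. It moves $2k$ residue classes modulo $n$, while a reflection moves only two. Hence $\ell'(w)=k$.

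*Length.* Let $1\le i<j\le n$. If $a_i=a_j$, then $\sigma(i)<\sigma(j)$, so the corresponding term of (A) is $0$. If $a_i<a_j$, then $a_{\sigma(i)}=-a_i>-a_j=a_{\sigma(j)}$. Hence $\sigma(i)>\sigma(j)$, and the term is $a_j-a_i-1$. Therefore $\ell(w)=D(a)$.

We now sort the pairs of entries of $a$ by sign.

- Pairs of positive entries contribute $D(\mu)$, and so do pairs of negative entries.
- Pairs of opposite signs contribute $\sum_{i,j=1}^k(\mu_i+\mu_j+1)=2k|\mu|+k^2$.
- Pairs containing a zero contribute $2(n-2k)|\mu|$.

The total is $k^2+2D(\mu)+2(n-k)|\mu|=k^2+2e(\mu)$.

*The polynomial $F_w$.* For $1\le i<n$, the reflection $ws_iw=(w(i)\ \,w(i+1))$ preserves $[n]$ only if $a_i=a_{i+1}$. In that case $\sigma(i+1)=\sigma(i)+1$, because the sets $B_c$ are intervals, and so $ws_iw=s_{\sigma(i)}\in S$. Thus

$$
K(w)=\{s_i:a_i=a_{i+1}\},\qquad \langle K(w)\rangle=\prod_c\operatorname{Sym}(B_c).
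$$

Conjugation by $w$ carries $\operatorname{Sym}(B_c)$ to $\operatorname{Sym}(B_{-c})$ along the increasing bijection. A fixed element therefore consists of an arbitrary permutation of $B_0$ and, for each $c>0$, an arbitrary permutation of $B_c$ together with its copy on $B_{-c}$. Lengths add over the factors, so the permutations with $c>0$ count twice. Since $\#B_0=n-2k$ and $\#B_{c+1}=m_c$ for $c\ge0$, the formula follows from $P_{S_m}(q)=[m]_q!$. ∎

**Proof of the theorem.** Fix $k$ with $0\le k\le n/2$, so that $k<n$. Let $w\in\Omega$ correspond to $\mu\in\mathbb N^k$. By the second identity in (2), every rearrangement $v$ of $\mu$ satisfies $e(v)=e(\mu)+\operatorname{inv}(v)$. Lemma 2 and (B) therefore give

$$
\frac{q^{\ell(w)}}{F_w(q)}=\frac{q^{k^2}}{[n-2k]_q!\,[k]_t!}\ \sum_{v}t^{e(v)},
$$

where $v$ runs over the distinct rearrangements of $\mu$. Every $v\in\mathbb N^k$ is a rearrangement of exactly one weakly increasing $\mu$. Hence

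$$
\sum_{w\in\Omega,\ \ell'(w)=k}\frac{q^{\ell(w)}}{F_w(q)}=\frac{q^{k^2}\,H_k(t)}{[n-2k]_q!\,[k]_t!}.
$$

By (B) and (C), the prefactor in (1) is $(1-q^n)(t;t)_{n-1}/(1-q)^n$. By Lemma 1, $(t;t)_{n-1}H_k(t)=(t;t)_{n-k-1}$. So the coefficient of $s^k$ in (1) is

$$
\frac{1-q^n}{(1-q)^n}\Big(\frac{1-q}{1+q}\Big)^k\frac{q^{k^2}\,(t;t)_{n-k-1}}{[n-2k]_q!\,[k]_t!}
=\frac{q^{k^2}(1-q^n)\,(t;t)_{n-k-1}}{(q;q)_{n-2k}\,(t;t)_k}. \tag{3}
$$

This is the coefficient stated in the theorem, because

$$
\frac{[n]_q}{[2n-2k]_q}=\frac{1-q^n}{1-t^{n-k}}
$$

and

$$
\binom{n-k}{k}_q(-q^{k+1};q)_{n-2k}=\frac{\prod_{j=k+1}^{n-k}(1-q^j)(1+q^j)}{(q;q)_{n-2k}}=\frac{(t;t)_{n-k}}{(q;q)_{n-2k}\,(t;t)_k}.
$$

By Lemma 2, no other powers of $s$ occur. ∎

## 3. Two complements

The proof above is complete without this section.

### The q-Chebyshev recurrence

Put $T_0=1$ and $T_n=T_{\tilde S_n}(s,q)$ for $n\ge1$. Formula (3) gives $T_1=1$ and $T_2=1+q+qs$. We claim that

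$$
T_n=(1+q^{n-1})\,T_{n-1}+q^{n-1}s\,T_{n-2}\qquad(n\ge2).
$$

The case $n=2$ is clear. For $n\ge3$ and $0\le k\le n/2$, take the coefficient of $s^k$ using (3), and divide by

$$
\frac{q^{k^2}(t;t)_{n-k-2}}{(q;q)_{n-2k}\,(t;t)_k}.
$$

The claim becomes

$$
(1-q^n)(1-q^{2n-2k-2})=(1-q^{2n-2})(1-q^{n-2k})+q^{n-2k}(1-q^{n-2})(1-q^{2k}),
$$

which holds on expanding. The boundary cases are included: the first term on the right vanishes when $2k=n$, and the second vanishes when $k=0$.

This recurrence and these initial values define Cigler's $q$-Chebyshev polynomials of the first kind $T_n(x,s,q)$ at $x=1$ [3]. We thus recover the further conclusions of [9] that $T_{\tilde S_n}(s,q)=T_n(1,s,q)$ and that this series lies in $\mathbb N[s,q]$.

### Bott's formula is the case k = n − 1 of Lemma 1

Combinatorial proofs of (C) are known; see for example [5]. Here is how it follows from Lemma 1.

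Write $w(i)=\sigma(i)+na_i$ as before. The elements with a given vector $a$ form one coset $S_nw$. Each term of (A) equals $|a_j-a_i|$ or $|a_j-a_i-1|$, and the smaller of these is $d(a_i,a_j)$. All the minima are attained at once when $\sigma$ numbers the positions in order of decreasing $a_i$, with ties numbered from left to right. So the shortest element of the coset has length $D(a)$, and the usual parabolic factorization gives

$$
P_{\tilde S_n}(q)=[n]_q!\sum_{a\in\mathbb Z^n,\ |a|=0}q^{D(a)}.
$$

Now let $\rho$ act on $\mathbb Z^n$, where it is a bijection preserving $D$. It raises $|a|$ by one, so each orbit contains exactly one vector with $|a|=0$.

Moreover, $\rho(\mathbb N^n)\subset\mathbb N^n$, and $\rho^n$ adds $(1,\dots,1)$. So each orbit also contains exactly one vector of $\mathbb N^n\setminus\rho(\mathbb N^n)=\mathbb N^{n-1}\times\{0\}$, namely the point where it enters $\mathbb N^n$. The last sum is therefore $H_{n-1}(q)=1/(q;q)_{n-1}$, which proves (C).

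Thus the product $H_k$ that governs the coefficient of $s^k$ consists of the $k$ top factors of Bott's product $1/(t;t)_{n-1}$.
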